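\documentclass[aps,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{Maximal entangling power of mixed qudit systems from matrix rearrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the matrix rearrangement formula to find the largest entangling power of a unitary operator on an $m\times n$ system, $m\le n$. Zanardi, Zalka and Faoro conjectured that their upper bound $n(m-1)/[m(n+1)]$ is attained except for $2\times2$ and $2\times3$. We prove this when $m\le4$, when $m$ or $n$ is a square, when $n\ge3\lceil\sqrt m\rceil^2$, and, for all large $m$, whenever $n\ge m+m^{19/20}$. The maximum is thus determined for all pairs of dimensions outside a set of density zero.
\end{abstract}
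\maketitle

\section{Introduction}
Entanglement is consumed in most quantum information tasks, and it has to be produced by interactions between subsystems. It is therefore natural to ask how much of it a single gate can produce.

A standard figure of merit is the entangling power~\cite{ZZF},
\begin{equation}
e_{\mathrm p}(U)=\overline{E(U\ket{\psi_1}\otimes\ket{\psi_2})},\qquad E=1-\Tr\rho_1^2 .
\end{equation}
Here $\rho_1$ is the reduced state of the first subsystem, and the bar denotes the uniform average over product states. We write $m=d_1$ and $n=d_2$ for the two dimensions, with $2\le m\le n$. Ma and Wang~\cite{Ma} expressed $e_{\mathrm p}$ through realignment and partial transposition for $m=n$. Lu, Wang, Yang and Chen~\cite{Lu} obtained the formula for all $m$ and $n$. Formulas of this kind have since been developed for multipartite gates~\cite{Linowski} and applied to dynamics~\cite{Jonnadula,Low}.

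The formula of Ref.~\cite{Lu} evaluates a given gate, but leaves open how large the result can be. Zanardi, Zalka and Faoro~\cite{ZZF} proved
\begin{equation}
\label{eq:bound}
e_{\mathrm p}(U)\le e_*(m,n)=\frac{n(m-1)}{m(n+1)} .
\end{equation}
We call a gate \emph{optimal} if it attains this bound. On the basis of numerical searches up to $2\times7$ and $3\times6$, they conjectured that optimal gates exist except for $2\times2$ and $2\times3$.

For equal dimensions the conjecture has been proved. Orthogonal Latin squares cover $m=n\ne2,6$~\cite{Clarisse}, and the case $6\times6$ was solved in Ref.~\cite{Rather}. For unequal dimensions, Ref.~\cite{ZZF} reports optimal gates when $n$ is a product of two factors, each at least $m$. If $m$ is prime, direct sums of all these gates reach an $n$ not divisible by $m$ only when $n>m^2$. Controlled gates have recently been compared with the bound in Ref.~\cite{Haldar}.

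An optimal gate is equivalent to a four-party state with local dimensions $m,m,n,n$ that is maximally entangled across every bipartition. Constructions and obstructions for highly entangled states of mixed dimensions are given in Refs.~\cite{Goyeneche,Huber,Ball}. We know of no earlier construction for general $m$ and $n$ of comparable size.

In this paper we prove the following.

\medskip\noindent\textbf{Theorem.} \textit{The maximum of $e_{\mathrm p}$ equals $e_*(m,n)$ in each of the following cases:}
\begin{enumerate}
\item[(a)] \textit{$m$ or $n$ is a perfect square;}
\item[(b)] \textit{$n\ge3\lceil\sqrt m\rceil^2$;}
\item[(c)] \textit{$m\le4$, except for $2\times2$ and $2\times3$, where the maxima are $2/9$ and $1/3$;}
\item[(d)] \textit{$m\ge m_0$ and $n\ge m+m^{19/20}$, where $m_0$ is an absolute constant.}
\end{enumerate}

The main part is (d), which places no arithmetic condition on the dimensions. Together with (b), it shows that for every $\epsilon>0$ at most finitely many pairs with $n\ge(1+\epsilon)m$ can violate the conjecture. The value $2/9$ in (c) is well known, and $1/3$ was found numerically in Ref.~\cite{ZZF}.

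We first turn the rearrangement formula into rules for building gates. We then apply the rules to prove (a)--(c) in Sec.~III and (d) in Sec.~IV. The last section states what remains open.

\section{Matrix rearrangement approach for the optimal gates}
\noindent
Write $U=\sum_{ij}e_{ij}\otimes U_{ij}$ with $e_{ij}=\ket i\bra j$. We call the $n\times n$ matrices $U_{ij}$ the blocks of $U$, and denote their linear span by $\mathcal L(U)$. Norms and orthogonality of matrices refer to the Hilbert-Schmidt product. The realigned matrix $U^R$ has the $m^2$ blocks as its rows. The partial transposes are $U^{T_1}=\sum e_{ji}\otimes U_{ij}$ and $U^{T_2}=\sum e_{ij}\otimes U_{ij}^T$. The result of Ref.~\cite{Lu} is
\begin{equation}
\label{eq:Lu}
e_{\mathrm p}(U)=\frac{mn+1}{(m+1)(n+1)}
-\frac{\Tr[(U^RU^{R\dag})^2]+\Tr[(U^{T_1}U^{T_1\dag})^2]}{mn(m+1)(n+1)} .
\end{equation}
The matrices $U^RU^{R\dag}$ and $U^{T_1}U^{T_1\dag}$ have orders $m^2$ and $mn$, and both have trace $mn$. Completing the squares gives
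\begin{equation}
\label{eq:gap}
e_{\mathrm p}(U)=e_*(m,n)-\frac{\|U^RU^{R\dag}-\frac nmI\|^2+\|U^{T_1}U^{T_1\dag}-I\|^2}{mn(m+1)(n+1)} .
\end{equation}

Call a unitary $U$ \emph{biunitary} if $U^{T_1}$, or equivalently its transpose $U^{T_2}$, is also unitary. The realignment term can be read off from the channel $\Phi_U(\rho)=\Tr_2[U(\rho\otimes I/n)U^\dag]$, because
\begin{equation}
\label{eq:gram}
n\bra i\Phi_U(e_{jl})\ket k=\Tr(U_{ij}U_{kl}^\dag)=(U^RU^{R\dag})_{ij,kl}.
\end{equation}
Hence \textit{$U$ is optimal if and only if it is biunitary and $\Phi_U$ is completely depolarizing, $\Phi_U(\rho)=\Tr(\rho)I/m$.} The second condition says that the blocks are orthogonal and have squared norm $n/m$. Channels of the form $\Phi_U$ also occur in the study of factorizable maps~\cite{Musat} and of catalytic randomness~\cite{Boes,Lie}.

We say that a channel on a space $A$ is \emph{realized in dimension $b$} if it equals $\Phi_U$ for a biunitary $U$ on $A\otimes\C^b$. Here $b$ may be smaller than $\dim A$. Multiplying $U$ by a unitary on $\C^b$ changes neither the biunitarity nor the channel. We use three rules.

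(R1) A channel realized in dimensions $b$ and $b'$ is realized in dimension $b+b'$. For this, take the blocks $U_{ij}\oplus V_{ij}$ and use Eq.~(\ref{eq:gram}).

(R2) Let $U$ and $V$ be biunitary on $A\otimes\C^b$ and $A\otimes\C^{b'}$, and let $H$ be unitary on $A$. On $A\otimes(\C^b\otimes\C^{b'})$, the gate $W=UHV$ has blocks $\sum_{kl}H_{kl}U_{ik}\otimes V_{lj}$. So $W^{T_2}=U^{T_2}HV^{T_2}$, and $W$ is biunitary. Tracing out the two factors in turn, we get
\begin{equation}
\Phi_W(\rho)=\Phi_U\big(H\Phi_V(\rho)H^\dag\big),\qquad \mathcal L(W)\subseteq\mathcal L(U)\otimes\mathcal L(V).
\end{equation}

(R3) Let $A=\bigoplus_\mu A_\mu$, with projectors $\Pi_\mu$. Let $U_\mu$ be biunitary on $A_\mu\otimes\C^b$, and suppose that the spaces $\mathcal L(U_\mu)$ are mutually orthogonal. By Eq.~(\ref{eq:gram}), the gate $\bigoplus_\mu U_\mu$ realizes $\rho\mapsto\sum_\mu\Phi_{U_\mu}(\Pi_\mu\rho\Pi_\mu)$.

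On $\C^b$ put $\omega_b=e^{2\pi\ii/b}$, $X\ket x=\ket{x+1}$, $Z\ket x=\omega_b^x\ket x$ and $(F_b)_{xy}=\omega_b^{-xy}/\sqrt b$. Then $F_bZ=XF_b$, and the $b^2$ Weyl operators $Z^\alpha X^\beta$ are orthogonal. Take distinct Weyl operators for the $U_\mu$ in (R3). It follows that a \emph{pinching} $\rho\mapsto\sum_\mu\Pi_\mu\rho\Pi_\mu$ with at most $k^2$ projectors is realized in every dimension $b\ge k$. This is the dephasing construction of Boes et al.~\cite{Boes}.

For later use, consider the composition of two pinchings with at most $k^2$ and $r^2$ projectors. By (R2) it is realized in every dimension $bb'$ with $b\ge k$ and $b'\ge r$. By (R1) it is then realized in dimension $rb_1+(r+1)b_2$ whenever $b_1,b_2\ge k$. Every integer at least $r(r-1)$ is a nonnegative integer combination of $r$ and $r+1$. So the composition is realized in every dimension
\begin{equation}
\label{eq:frob}
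b\ge(2r+1)k+r(r-1).
\end{equation}

\section{Application I: square, asymmetric and low dimensions}
\noindent
Dephasing in the standard basis, followed by dephasing in the Fourier basis, is completely depolarizing. The same double dephasing is used for encryption in Ref.~\cite{Boes}. Take $k=r=\lceil\sqrt m\rceil$ above. Optimal gates then exist whenever $n=bb'$ with $b,b'\ge\sqrt m$, and in particular when $n$ is a square. Equation~(\ref{eq:frob}) becomes $n\ge3k^2$, which proves (b).

We next show that a factorization of the smaller dimension works equally well. Let $m=k_1k_2$ and $n\ge\max(k_1^2,k_2^2)$. On $\C^{k_r}\otimes\C^n$, $r=1,2$, define
\begin{equation}
V_r=\sum_{i,j=0}^{k_r-1}(F_{k_r})_{ij}\,e_{ij}\otimes Z^{i+k_rj}=\sum_{x=0}^{n-1}P^{(r)}_x\otimes e_{xx}.
\end{equation}
Each $P^{(r)}_x$ is unitary, since it is $F_{k_r}$ multiplied on both sides by diagonal phases. On $\C^{k_1}\otimes\C^{k_2}\otimes\C^n$ we have
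\begin{equation}
V_1F_nV_2=\sum_{xy}(F_n)_{xy}\,P^{(1)}_x\otimes P^{(2)}_y\otimes e_{xy},
\end{equation}
a block matrix of the type used by Di\c t\u a~\cite{Dita}. Its transpose on $\C^n$ is the unitary $V_2F_nV_1$. Thus $U=V_1F_nV_2F_n^\dag$ is biunitary. Its blocks are
\begin{equation}
\label{eq:rect}
U_{ii',jj'}=(F_{k_1})_{ij}(F_{k_2})_{i'j'}\,Z^{i+k_1j}X^{i'+k_2j'} .
\end{equation}
They are multiples of distinct Weyl operators and have squared norm $n/m$, so $U$ is optimal. The choice $k_1=k_2$ completes the proof of (a). We will also need the fact that the exponents $(\alpha,\beta)$ in Eq.~(\ref{eq:rect}) fill a $k_1^2\times k_2^2$ rectangle.

We turn to (c). The case $m=4$ is contained in (a). For $m=2$, the choice $k_1=2$, $k_2=1$ covers all $n\ge4$.

For $m=2$ and $n=2,3$ we use the shadow inequality of Rains~\cite{Rains}, which was applied to mixed dimensions in Ref.~\cite{Huber}. Regard $U/\sqrt{mn}$ as a four-party state $\psi$, and let $\mathcal S_k$ exchange the $k$th party between two copies. The operator $\prod_{k=1}^4(I-\mathcal S_k)$ is positive. Its expectation in $\psi\otimes\psi$ is an alternating sum of purities, so
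\begin{equation}
2-\frac4m-\frac4n+\frac2{mn}+\frac{2\Sigma}{m^2n^2}\ge0,
\end{equation}
where $\Sigma$ is the sum of the two traces in Eq.~(\ref{eq:Lu}). For $m=2$ this reads $\Sigma\ge6n$, that is, $e_{\mathrm p}\le2(n-1)/[3(n+1)]$. For $n=2,3$, the gate $\sum_{x=1}^n\sigma_x\otimes e_{xx}$ built from the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$ has $\Sigma=4n+2n$. The maxima are therefore $2/9$ and $1/3$.

For $m=3$, rule (R1) reduces the problem to $n=3,4,5$. The permutation $\ket{i,j}\mapsto\ket{i+j,i-j}$ is optimal for $n=3$~\cite{ZZF}, and $n=4$ is a square. For $n=5$ write $\C^5=\C^3\oplus\C^2$. Let $v_1,v_2,v_3$ be real unit vectors in $\C^2$ with sum zero, and let $I_2$ be the projector on $\C^2$. Put
\begin{equation}
\gamma=\sqrt{5/12},\qquad \alpha=-\frac\gamma2+\frac\ii4,\qquad \beta=-\frac\gamma4-\frac{3\ii}8 .
\end{equation}
For $\{j,k,l\}=\{1,2,3\}$ define
\begin{equation}
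\begin{split}
U_{ll}&=\alpha e_{ll}+\beta(e_{jj}+e_{kk})-\beta^*I_2+\gamma\big(2\ket{v_l}\bra{v_l}-I_2\big),\\
U_{jk}&=\gamma(e_{jk}+e_{kj})+\ii\gamma\epsilon_{jkl}\big(\ket l\bra{v_l}+\ket{v_l}\bra l\big).
\end{split}
\end{equation}
All blocks are symmetric, so $U^{T_2}=U$.

To check unitarity, note that on the span of the vectors $\ket{j,j}$ the operator $U$ is a circulant. Its eigenvalues $\pm3\gamma/2+\ii/4$ have modulus one. For cyclic $(j,k,l)$ put $\ket\pm=(\ket{j,k}\pm\ket{k,j})/\sqrt2$, $w_+=(v_j-v_k)/\sqrt3$ and $w_-=v_l$. On the orthonormal pair $\ket\pm,\ket{l,w_\pm}$, the operator $U$ acts as
\begin{equation}
\begin{pmatrix}\beta\pm\gamma&\ii g_\pm\\-\ii g_\pm&-(\beta\pm\gamma)^*\end{pmatrix},\qquad g_+=\sqrt{5/8},\quad g_-=\sqrt{5/24}.
\end{equation}
These matrices are unitary because $|\beta+\gamma|^2=3/8$ and $|\beta-\gamma|^2=19/24$. This accounts for all $15$ dimensions.

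For the realignment, we use $|\alpha|^2=|\beta|^2=1/6$ and $\mathrm{Re}(\alpha^*\beta)=-1/24$. They give
\begin{equation}
\begin{aligned}
\|U_{jk}\|^2&=4\gamma^2=5/3, & \Tr(U_{jk}U_{kj}^\dag)&=2\gamma^2-2\gamma^2=0,\\
\|U_{ll}\|^2&=|\alpha|^2+4|\beta|^2+2\gamma^2=5/3,\quad & \Tr(U_{jj}U_{kk}^\dag)&=2\mathrm{Re}(\alpha^*\beta)+3|\beta|^2-\gamma^2=0 .
\end{aligned}
\end{equation}
All other pairs of blocks have disjoint supports. Hence $U$ is optimal, and (c) is proved.

\section{Application II: general dimensions}
\noindent
We now prove (d). Both dimensions may be prime, so we cannot factorize the subsystems. Instead we split them into summands labeled by the points of a finite plane, and put a smaller gate on each line. Gluing along lines is modeled on the construction of orthogonal Latin squares from block designs~\cite{BSP}. Here the gate on each line has a continuous parameter, which lets us match the ratio $\lambda=n/m$ exactly.

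Throughout, $m$ is sufficiently large and all implied constants are absolute. By (b) we may assume
\begin{equation}
1+m^{-1/20}\le\lambda\le4 .
\end{equation}

\textit{Splitting the dimensions.} Let $\kappa$ be the power of two with $m^{1/20}\ln^2m\le\kappa<2m^{1/20}\ln^2m$, and set
\begin{equation}
\sigma=\kappa-1,\qquad q=\sigma^2,\qquad t=2\kappa+1,\qquad a_*=\sqrt{m/(tq+1)} .
\end{equation}
Put $k=\lceil\sqrt{a_*}\rceil$, $h=\lceil\sqrt{k^2-a_*}\rceil$, $k_1=k-h$, $k_2=k+h$ and $a=k_1k_2$. Then $0\le a_*-a\le2h=O(a^{1/4})$, and $k_1^2,k_2^2=O(a)$. With $s=a^2$ we obtain
\begin{equation}
\label{eq:m}
m=tqs+S,\qquad S=s+u,\qquad 0\le u=(tq+1)(a_*^2-a^2)=O(\kappa^3a^{5/4}).
\end{equation}
Since $a^2$ is of order $m/\kappa^3$ and $\kappa^{19}=o(m)$, we have $\kappa^8=o(a)$. Therefore $qu=o(s/t)$, and in particular $S\le2s$.

To split $n$, let $c=\lfloor\sqrt{n/t}\rfloor=O(\kappa a)$. Choose $c_1,\dots,c_t\in\{c,c+1\}$ such that $0\le\sum_zc_z^2-n\le2c$. By the four-square theorem, this excess can be written as $\sum_zh_z^2$ with integers $0\le h_z\le\sqrt{2c}$. Thus
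\begin{equation}
\label{eq:n}
n=\sum_{z=1}^tl_z,\qquad l_z=b_zb_z',\qquad b_z=c_z+h_z,\quad b_z'=c_z-h_z .
\end{equation}
We have $l_z=n/t+O(\kappa a)$ and $n/t=\lambda(qs+S/t)$. It follows that
\begin{equation}
\label{eq:slack}
l_z-\lambda qS=\lambda S/t-\lambda qu+O(\kappa a)>0 .
\end{equation}
Moreover $b_z$ and $b_z'$ are $O(\kappa a)$, and $\sqrt\lambda\ge1+m^{-1/20}/3$ gives
\begin{equation}
\label{eq:room}
b_z\ge b_z'\ge a\big[\sqrt\lambda\,\sigma-O(1)\big]\ge a\big[\kappa+\tfrac13\ln^2m-O(1)\big].
\end{equation}

\textit{Splitting the spaces.} In the affine plane over the field with $2\kappa$ elements, let
\begin{equation}
\mathcal K=\{(x,y):\mathrm{tr}(xy)=1\},
\end{equation}
where $\mathrm{tr}$ is the trace onto $\mathbb F_2$. This is a maximal arc, a classical object of finite geometry~\cite{Denniston}. On a line $y=\alpha x+\beta$, the function $\mathrm{tr}(\alpha x^2+\beta x)$ is $\mathbb F_2$-linear in $x$. On a line $x=\alpha$, the function $\mathrm{tr}(\alpha y)$ is linear in $y$. So every line that meets $\mathcal K$ has exactly $\kappa$ points in $\mathcal K$ and $\kappa$ affine points outside it. We call these lines secants. We add the $t$ points at infinity and label them by $z=1,\dots,t$.

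Fix $p_0\in\mathcal K$. Counting along the $t$ lines through $p_0$ gives $|\mathcal K|=1+t\sigma$. To $p_0$ we attach one \emph{special cell} $\C^S$. To each other point of $\mathcal K$ we attach $\sigma$ \emph{ordinary cells} $\C^s$. By Eq.~(\ref{eq:m}), the direct sum $A$ of all cells has dimension $m$. Cell $\mu$ has projector $\Pi_\mu$ and dimension $s_\mu$, and $\mu=0$ denotes the special cell.

Let $L=\lfloor\min_zl_z/\kappa\rfloor$. To each point $r\notin\mathcal K$ we attach a space $B_r$. Its dimension is $L$ if $r$ is affine, and $l_z-\kappa L$ if $r$ is the point $z$ at infinity. The latter number is nonnegative and $O(\kappa a)$, while $L$ is of order $\kappa a^2$. So $\dim B_r\le L$ for all $r$. Put $B=\bigoplus_rB_r$.

For a secant $g$, let $A_g$ be the sum of the cells on $g$, and let $B_g$ be the sum of the spaces $B_r$ on $g$. If $g$ contains the point $z$ at infinity, then $l_g:=\dim B_g=l_z$. The lines through $p_0$ partition the remaining points, so $\dim B=n$ by Eq.~(\ref{eq:n}). Since two points lie on exactly one line,
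\begin{equation}
A\otimes B=\bigoplus_gA_g\otimes B_g .
\end{equation}

Given biunitaries $U_g$ on $A_g\otimes B_g$, let $U=\bigoplus_gU_g$. In a basis adapted to the $B_r$ we have $U^{T_2}=\bigoplus_gU_g^{T_2}$, so $U$ is biunitary. Call $U_g$ \emph{hollow} if all its blocks have zero matrix elements between any two vectors of the same $B_r$. If every $U_g$ is hollow, then blocks from different secants have disjoint supports, because two secants share only one point. Equation~(\ref{eq:gram}) then gives
\begin{equation}
\label{eq:glue}
n\,\Phi_U(\rho)=\sum_gl_g\,\Phi_{U_g}(\Pi_g\rho\Pi_g),
\end{equation}
where $\Pi_g$ projects on $A_g$.

\textit{The channel on one secant.} A secant $g$ carries $q+1$ cells if $p_0\in g$, and $\kappa\sigma$ cells otherwise. In both cases there are at most $\kappa^2$. Let $H$ be any unitary matrix whose rows and columns are labeled by these cells. We show that there is a hollow biunitary $U_g$ with
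\begin{equation}
\label{eq:local}
\Phi_{U_g}(\rho)=\sum_{\mu\nu}w_{\mu\nu}\Tr(\Pi_\nu\rho)\,\Pi_\mu,\qquad
w_{\mu\nu}=\frac{s\,|H_{\mu\nu}|^2}{s_\mu s_\nu}\quad(\mu\ne\nu).
\end{equation}
The values of the constants $w_{\mu\mu}$ will not be needed. We first write this channel as a composition, and then realize it.

The special cell requires the complementary sequences of Golay, Shapiro and Rudin~\cite{Golay,Rudin}. Define
\begin{equation}
P_0=Q_0=1,\qquad P_{j+1}=P_j+\zeta^{2^j}Q_j,\qquad Q_{j+1}=P_j-\zeta^{2^j}Q_j .
\end{equation}
The polynomials $P_j$ and $Q_j$ each have $2^j$ coefficients $\pm1$. By the parallelogram law, $|P_j|^2+|Q_j|^2=2^{j+1}$ for $|\zeta|=1$. Given a length $\ell$, cut $\{0,\dots,\ell-1\}$ into intervals according to the binary expansion of $\ell$. A term $2^{j+1}$ gives two intervals, which carry the coefficients of $P_j$ and $Q_j$. A term $1$ gives a single point with coefficient $1$. We get $O(\ln(\ell+2))$ classes $D$ and signs $\xi^{(\ell)}_f$ such that
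\begin{equation}
\label{eq:golay}
\sum_D\Big|\sum_{f\in D}\xi^{(\ell)}_f\zeta^f\Big|^2=\ell\qquad(|\zeta|=1).
\end{equation}

Write each ordinary cell as $\C^a\otimes\C^a$. Write the special cell as $(\C^a\otimes\C^a)\oplus\C^u$, with basis $\ket f$, $0\le f<S$, where $\ket{j+aj'}=\ket j\otimes\ket{j'}$ for $0\le j,j'<a$. For $f=j+aj'<s$ we use the products of two classes of length $a$, and put
\begin{equation}
\xi_f=\xi^{(a)}_j\xi^{(a)}_{j'},\qquad\theta_f=\omega_a^{jj'} .
\end{equation}
For $f\ge s$ we use the translated classes of length $u$, and put $\xi_f=\xi^{(u)}_{f-s}$ and $\theta_f=1$. Altogether there are $O(\ln^2m)$ classes. Define two orthonormal bases of the special cell by
\begin{equation}
\ket{\phi_i}=\frac1{\sqrt S}\sum_f\theta_f\,\omega_S^{if}\ket f,\qquad
\ket{\phi'_i}=\frac1{\sqrt S}\sum_f\xi_f\theta_f\,\omega_S^{if}\ket f .
\end{equation}
The component of any of these vectors in $\C^a\otimes\C^a$ has squared norm $s/S$. It is maximally entangled, since its coefficient matrix is proportional to a Fourier matrix up to row and column phases.

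We now give each cell an input channel $\mathcal I_\mu$ and an output channel $\mathcal O_\mu$. On an ordinary cell, $\mathcal I_\mu$ completely depolarizes the second factor $\C^a$, and $\mathcal O_\mu$ completely depolarizes the first. On the special cell, $\mathcal I_0$ is dephasing in the basis $\phi'$. The channel $\mathcal O_0$ is the pinching by the classes, followed by dephasing in the basis $\phi$. Let $\mathcal I(\rho)=\sum_\mu\mathcal I_\mu(\Pi_\mu\rho\Pi_\mu)$, and define $\mathcal O$ in the same way. Let $\hat H=H\otimes I_s$, extended by the identity on $\C^u$ if $p_0\in g$. The channel we take is
\begin{equation}
\label{eq:comp}
\mathcal O\big(\hat H\,\mathcal I(\rho)\hat H^\dag\big)=\sum_{\mu\nu}\mathcal O_\mu\big(\Pi_\mu\hat H\,\mathcal I_\nu(\Pi_\nu\rho\Pi_\nu)\hat H^\dag\Pi_\mu\big).
\end{equation}

To compare it with Eq.~(\ref{eq:local}), take an input state in cell $\nu$ and compute the output in cell $\mu$. There are four cases.
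\begin{enumerate}
\item If both cells are ordinary, both factors are depolarized. The output is $|H_{\mu\nu}|^2\Pi_\mu/s$.
\item If $\nu\ne0$ and $\mu=0$, the state after $\mathcal I_\nu$ has the form $\rho'\otimes I/a$. The pinching by product classes preserves this form. Every such state has expectation $1/S$ in each $\phi_i$, so the output is $|H_{0\nu}|^2\Pi_0/S$.
\item If $\nu=0$ and $\mu\ne0$, the state after $\mathcal I_0$ is a mixture of the $\phi'_i$. The channel $\mathcal O_\mu$ sends the maximally entangled component of each of them to $(s/S)\Pi_\mu/s$. The output is $|H_{\mu0}|^2\Pi_\mu/S$.
\item If $\mu=\nu=0$, put $\zeta=\omega_S^{i'-i}$. The probability of going from $\phi'_{i'}$ to $\phi_i$ is
\begin{equation}
\frac{|H_{00}|^2}{S^2}\sum_{D\subseteq[0,s)}\Big|\sum_{f\in D}\xi_f\zeta^f\Big|^2
+\frac1{S^2}\sum_{D\subseteq[s,S)}\Big|\sum_{f\in D}\xi_f\zeta^f\Big|^2=\frac{|H_{00}|^2s+u}{S^2}.
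\end{equation}
Here the first sum factorizes into two copies of Eq.~(\ref{eq:golay}), at $\zeta$ and at $\zeta^a$. The result does not depend on $i$ or $i'$, so the output is a fixed multiple of $\Pi_0$.
\end{enumerate}
Thus the channel (\ref{eq:comp}) has the form (\ref{eq:local}).

\textit{Realizing the channel.} Let $z$ be the point at infinity of $g$. Number the basis of $B_g$ so that each $B_r$ occupies an interval. Identify the vector numbered $xb_z'+x'$ with $\ket x\otimes\ket{x'}\in\C^{b_z}\otimes\C^{b_z'}$. For two vectors in the same $B_r$, the first coordinates differ by at most $\delta=\lceil L/b_z'\rceil$. Since $L\le b_zb_z'/\kappa$, we have $\delta=O(a)$.

By the diagonal $\beta$ of a $b\times b$ matrix we mean its entries $(x,y)$ with $x-y\equiv\beta\pmod b$. The operator $Z^\alpha X^\beta$ is supported on this diagonal. We realize $\mathcal O$ in dimension $b=b_z$ and $\mathcal I$ in dimension $b=b_z'$, without using the diagonals $|\beta|\le\delta$. Rule (R2) then gives a hollow realization of the channel (\ref{eq:comp}). The argument is the same for $\mathcal O$ and $\mathcal I$.

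By Eq.~(\ref{eq:frob}), the channels $\mathcal O_0$ and $\mathcal I_0$ are realized in every dimension at least $b_0$, for some $b_0=O(a\ln m)$. By Eq.~(\ref{eq:room}) we have $b\ge b_0$, so $b$ is a sum of integers in $[b_0,2b_0)$. Rule (R1) gives a realization supported on the diagonals $|\beta|<2b_0$. Multiplying by a power of $X$ moves it to the diagonals $\delta<\beta\le\delta+4b_0$.

At this point $b-O(a\ln m)$ consecutive diagonals are still available. The channel of an ordinary cell is realized by the gate (\ref{eq:rect}) for the dimensions $a\times b$, acting on one factor $\C^a$. It uses a $k_1^2\times k_2^2$ rectangle of Weyl operators, and multiplication by a Weyl operator translates this rectangle. By Eq.~(\ref{eq:room}), the number of disjoint translates that fit in the available diagonals is at least
\begin{equation}
\Big\lfloor\frac b{k_1^2}\Big\rfloor\Big\lfloor\frac{b-O(a\ln m)}{k_2^2}\Big\rfloor
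\ge\Big[\frac ba-O(\ln m)\Big]^2\ge\kappa^2 .
\end{equation}
So the cells can be given mutually orthogonal spaces of blocks, and (R3) applies. This proves the existence of a hollow biunitary satisfying Eq.~(\ref{eq:local}).

\textit{Choosing the matrices $H$.} For a secant $g$ put $\tau=\lambda s/l_g$ and $\tau_0=\lambda S/l_g$. Equation~(\ref{eq:slack}) and $s\le S\le2s$ give
\begin{equation}
\label{eq:tau}
\tau_0/q\le\tau\le\tau_0<1/q .
\end{equation}
By Eq.~(\ref{eq:local}), two distinct ordinary cells have $l_gw_{\mu\nu}=\lambda$ if $|H_{\mu\nu}|^2=\tau$. For an ordinary cell and the special cell, the required value is $\tau_0$.

Suppose first that $p_0\notin g$. Each of the $\kappa$ points $p\in g\cap\mathcal K$ labels $\sigma$ coordinates of $H$. Take a Fourier basis of these coordinates, and label its vectors $\chi_{pp'}$ by the other $\sigma$ points $p'\in g\cap\mathcal K$, in the manner of Ref.~\cite{GS70}. Then $G=\sum_{p\ne p'}\ket{\chi_{pp'}}\bra{\chi_{p'p}}$ is Hermitian and unitary. Its entries vanish between cells of the same point, and have modulus $1/\sigma$ between cells of different points. We take
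\begin{equation}
H=\sqrt{1-q\tau}\,I+\ii\sqrt{q\tau}\,G .
\end{equation}
This gives $l_gw_{\mu\nu}=\lambda$ for cells of different points, and $w_{\mu\nu}=0$ for distinct cells of the same point.

Suppose next that $p_0\in g$. We use a classical symmetric conference matrix~\cite{GS67}, and recall its construction. Start from $M=(0)$ and iterate
\begin{equation}
M\mapsto\begin{pmatrix}M&M+I\\M-I&-M\end{pmatrix}.
\end{equation}
This yields a skew-symmetric matrix of order $\kappa$, with off-diagonal entries $\pm1$ and $M^2=-\sigma I$. Conjugate it by a diagonal sign matrix so that its first row is $(0,1,\dots,1)$, and delete the first row and column. The remaining matrix $K$ satisfies $KJ=JK=0$ and $K^2=J-\sigma I$, where $J$ is the all-ones matrix of order $\sigma$. Hence
\begin{equation}
C=K\otimes K+I\otimes J-J\otimes I
\end{equation}
is real symmetric of order $q$, with zero diagonal and off-diagonal entries $\pm1$. It satisfies $C\mathbf 1=0$ and $C^2=qI-\mathbf 1\mathbf 1^T$, where $\mathbf 1$ is the all-ones vector.

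Let $\alpha_0=\sqrt{1-q\tau_0}$. With the special cell placed first, define for $\alpha_0\le\alpha\le1$
\begin{equation}
H=\begin{pmatrix}-\alpha_0&\sqrt{\tau_0}\,\mathbf 1^T\\ \sqrt{\tau_0}\,\mathbf 1&\alpha I+\ii\beta C+\eta\mathbf 1\mathbf 1^T\end{pmatrix},\qquad
\beta=\sqrt{\frac{1-\alpha^2}q},\qquad\eta=\frac{\alpha_0-\alpha}q .
\end{equation}
On the plane spanned by the first coordinate and $\mathbf 1$, this matrix is a real reflection. On the orthogonal complement it equals $\alpha I+\ii\beta C$, and there $C^2=qI$. So $H$ is unitary.

Between distinct ordinary cells we have $|H_{\mu\nu}|^2=\beta^2+\eta^2$. This quantity is continuous in $\alpha$. It equals $\tau_0$ at $\alpha=\alpha_0$, and $(1-\alpha_0)^2/q^2\le\tau_0/q$ at $\alpha=1$. By Eq.~(\ref{eq:tau}) it equals $\tau$ for some $\alpha$. With this choice, $l_gw_{\mu\nu}=\lambda$ for \emph{all} distinct cells on $g$.

\textit{Summing over the secants.} Substituting Eq.~(\ref{eq:local}) into Eq.~(\ref{eq:glue}), we get
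\begin{equation}
n\,\Phi_U(\rho)=\sum_{\mu\nu}W_{\mu\nu}\Tr(\Pi_\nu\rho)\,\Pi_\mu
\end{equation}
with constants $W_{\mu\nu}$. Two cells of different points lie on exactly one common secant, and it contributes $\lambda$. Two distinct cells of the same point $p$ receive $\lambda$ from the secant through $p$ and $p_0$, and zero from all others. Thus $W_{\mu\nu}=\lambda$ for all $\mu\ne\nu$.

Since $\Phi_U$ preserves the trace, $\sum_\mu s_\mu W_{\mu\nu}=n=\lambda\sum_\mu s_\mu$. This forces $W_{\nu\nu}=\lambda$ as well. Therefore $\Phi_U(\rho)=\Tr(\rho)I/m$. The gate $U$ is biunitary, so both norms in Eq.~(\ref{eq:gap}) vanish. This proves (d).

\section{Conclusion}
\noindent
We have found the exact maximum of the rearrangement formula for almost all mixed qudit systems. Among the pairs $m\le n\le N$, only $O(N^{39/20})$ are not covered by the Theorem. The answer is complete when the smaller subsystem has at most four levels, and when either dimension is a square. Each optimal gate also gives an absolutely maximally entangled state with local dimensions $m,m,n,n$.

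We have not proved the conjecture of Ref.~\cite{ZZF} in full. For large $m$, the undecided pairs lie in the strip $m<n<m+m^{19/20}$. Outside this strip only finitely many are undecided, although the constant $m_0$ from our estimates is very large and we have not computed it. The smallest system with unequal dimensions that the Theorem does not cover is $5\times6$.

\begin{thebibliography}{99}
\bibitem{ZZF} P. Zanardi, C. Zalka, and L. Faoro, Phys. Rev. A \textbf{62}, 030301(R) (2000); quant-ph/0005031.
\bibitem{Ma} Z. Ma and X. Wang, Phys. Rev. A \textbf{75}, 014304 (2007); quant-ph/0702103.
\bibitem{Lu} X.-M. Lu, X. Wang, Y. Yang, and J. Chen, arXiv:0803.1032.
\bibitem{Linowski} T. Linowski, G. Rajchel-Mieldzio\'c, and K. \.Zyczkowski, J. Phys. A \textbf{53}, 125303 (2020); arXiv:1909.07709.
\bibitem{Jonnadula} B. Jonnadula, P. Mandayam, K. \.Zyczkowski, and A. Lakshminarayan, Phys. Rev. Research \textbf{2}, 043126 (2020); arXiv:1909.08139.
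\bibitem{Low} I. Low and N. McGinnis, arXiv:2609.09276.
\bibitem{Clarisse} L. Clarisse, S. Ghosh, S. Severini, and A. Sudbery, Phys. Rev. A \textbf{72}, 012314 (2005).
\bibitem{Rather} S. A. Rather, A. Burchardt, W. Bruzda, G. Rajchel-Mieldzio\'c, A. Lakshminarayan, and K. \.Zyczkowski, Phys. Rev. Lett. \textbf{128}, 080507 (2022).
\bibitem{Haldar} A. Haldar, P. Agrawal, and P. Deb, arXiv:2608.21105.
\bibitem{Goyeneche} D. Goyeneche, J. Bielawski, and K. \.Zyczkowski, Phys. Rev. A \textbf{94}, 012346 (2016).
\bibitem{Huber} F. Huber, C. Eltschka, J. Siewert, and O. G\"uhne, J. Phys. A \textbf{51}, 175301 (2018); arXiv:1708.06298.
\bibitem{Ball} D. Gonz\'alez-Lociga and S. Ball, arXiv:2604.25790.
\bibitem{Musat} M. Musat, arXiv:2512.00432.
\bibitem{Boes} P. Boes, H. Wilming, R. Gallego, and J. Eisert, Phys. Rev. X \textbf{8}, 041016 (2018); arXiv:1804.03027.
\bibitem{Lie} S. H. Lie and H. Jeong, Phys. Rev. Research \textbf{3}, 043089 (2021).
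\bibitem{Dita} P. Di\c t\u a, J. Phys. A \textbf{37}, 5355 (2004).
\bibitem{Rains} E. M. Rains, IEEE Trans. Inf. Theory \textbf{46}, 54 (2000).
\bibitem{BSP} R. C. Bose, S. S. Shrikhande, and E. T. Parker, Canad. J. Math. \textbf{12}, 189 (1960).
\bibitem{Denniston} R. H. F. Denniston, J. Combin. Theory \textbf{6}, 317 (1969).
\bibitem{Golay} M. J. E. Golay, IRE Trans. Inf. Theory \textbf{7}, 82 (1961).
\bibitem{Rudin} W. Rudin, Proc. Amer. Math. Soc. \textbf{10}, 855 (1959).
\bibitem{GS70} J. M. Goethals and J. J. Seidel, Canad. J. Math. \textbf{22}, 597 (1970).
\bibitem{GS67} J. M. Goethals and J. J. Seidel, Canad. J. Math. \textbf{19}, 1001 (1967).
\end{thebibliography}

\end{document}
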